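\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{mythm}{Theorem}
\newtheorem{myconj}{Conjecture}
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}

\def\M{\mathcal M}
\def\bM{\overline{\mathcal M}}
\def\E{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\bP{\mathbb P}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\fS{\mathfrak S}
\def\Dir{\mathbf D}
\def\om{\omega}
\def\ka{\kappa}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\de{\delta}
\def\db{\bar\partial}
\def\I{\mathrm i}
\def\sym{\mathrm{sym}}
\def\lr#1{\langle#1\rangle}

\begin{document}

\title{The Weil--Petersson Spectral Gap\\ of Moduli Spaces of Curves with Many Marked Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
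We show that the moduli spaces $\M_{g,n}$ with the Weil--Petersson metric have no uniform
spectral gap. In each genus, the first eigenvalue of the Laplacian is $O(n^{-1/2})$, and at least
$n^{ct\sqrt n}$ eigenvalues lie below any fixed $t>0$ once $n$ is large.
In positive genus, the $k$-th eigenvalue is at most $Ckg^{3/2}n^{-1/2}$ with an absolute
constant~$C$, even if the marked points are unlabeled.
These bounds come from an exact formula for the energy of functions
that factor through a forgetful morphism and a rational function.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

The moduli space $\M_{g,n}$ of hyperbolic surfaces of genus~$g$ with $n$ labeled cusps
carries a K\"ahler metric of finite volume, the Weil--Petersson metric.
The behavior of several of its global invariants for large $g$ or~$n$ is known.
The volume is studied in \cite{KMZ}, \cite{MZ}, and~\cite{Mi2}.
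By~\cite{CP}, the diameter grows like $\sqrt n$ in each genus.
Less is known about the spectrum of the Laplacian on the moduli space itself.
By~\cite{JMMV}, it is discrete and obeys the Weyl law on each $\M_{g,0}$,
but this gives no control of the first eigenvalues as the topology varies.
In particular, it leaves open whether the spaces $\M_{g,n}$ are expanders,
i.e.~whether their first eigenvalues are bounded away from zero.

In this paper, we show that they are not.
To our knowledge, no bound on these eigenvalues tending to~$0$ was previously available.
Our test functions are pulled back from the sphere by rational functions,
as in \cite{He}, \cite{LY}, \cite{BLY}, and~\cite{Ko} for compact manifolds.
The new point is the choice of these rational functions: they involve only a bounded number of the marked points.
Their energies are ratios of intersection numbers in which all other marked points can be summed out
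by the method of \cite{IZ} and~\cite{MZ}, and these ratios decay like~$n^{-1/2}$.

We assume $2g\!-\!2\!+\!n>0$ throughout and write $d=3g\!-\!3\!+\!n$.
The metric is normalized so that its K\"ahler form is
$\om=\sum\mathrm d\ell_i\wedge\mathrm d\tau_i$ in Fenchel--Nielsen coordinates.
For a real function $\varphi$ on $\M_{g,n}$, let
$$V_{g,n}=\int_{\M_{g,n}}\frac{\om^d}{d!}\,,\qquad
\lr{\varphi}=\frac1{V_{g,n}}\int_{\M_{g,n}}\varphi\,\frac{\om^d}{d!}\,,\qquad
\E(\varphi)=\lr{|\nabla\varphi|^2};$$
all integrals are taken in the orbifold sense.
Let $\cH$ be the completion of $C_c^{\infty}(\M_{g,n})$ with respect to
$\lr{\varphi^2}+\E(\varphi)$. For $d\ge1$, the eigenvalues are the min-max values
\begin{equation}\label{minmax_e}
\la_k(\M_{g,n})=\inf_{\substack{W\subset\cH\\ \dim W=k+1}}~
\sup_{0\neq\varphi\in W}\frac{\E(\varphi)}{\lr{\varphi^2}}\,.
\end{equation}
The constants lie in $\cH$ by Lemma~\ref{cutoff_lmm}, and so $\la_0=0$.
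The symmetric group $\fS_n$ acts on $\M_{g,n}$ by isometries.
Restricting~\eqref{minmax_e} to invariant functions gives the eigenvalues
$\la_k^{\sym}\ge\la_k$ of the moduli space of surfaces with unlabeled cusps.

The energy formula behind all our bounds is Theorem~\ref{main_thm} in Section~\ref{main_sec}.
We first state its consequences: Theorems~\ref{many_thm} and~\ref{unif_thm} in general,
and Theorems~\ref{g0_thm} and~\ref{g1_thm}, with explicit constants, in genus $0$ and~$1$.

\begin{mythm}\label{many_thm}
For every $g\ge0$, there is a constant $C_g>0$ such that
$$\la_N(\M_{g,n})\le\frac{C_g\,r}{\sqrt n}\,,\qquad\hbox{where}\quad N=\binom{n-4r}{2r},$$
for all integers $r\ge1$ and $n\ge12r$.
In particular, $\la_1(\M_{g,n})\le C_gn^{-1/2}$ for $n\ge12$.
\end{mythm}

Taking $r=\lfloor t\sqrt n/C_g\rfloor$, we find that at least
$n^{(t/C_g+o(1))\sqrt n}$ eigenvalues lie in $[0,t]$, for each fixed $t>0$.
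By Cheeger's inequality, the Cheeger constant of $\M_{g,n}$ is $O(n^{-1/4})$.
The case $r=1$ also gives
$$\sum_{k\ge1}e^{-t\la_k(\M_{g,n})}\ge\binom{n-4}{2}e^{-C_gt/\sqrt n}\,.$$
Thus, the heat semigroup needs time at least $(2/C_g-o(1))\sqrt n\,\log n$
to approach equilibrium in the trace norm.

\begin{mythm}\label{unif_thm}
There is an absolute constant $C>0$ such that
$$\la_k^{\sym}(\M_{g,n})\le C\,k\,\frac{g^{3/2}}{\sqrt n}\qquad\hbox{for all}~~g,n,k\ge1.$$
\end{mythm}

By Theorems~\ref{many_thm} and~\ref{unif_thm}, $\la_1(\M_{g,n})\to0$
along every sequence with $n/(g\!+\!1)^3\to\infty$.

We prove upper bounds only, and our test functions do not apply to $\la_1^{\sym}(\M_{0,n})$.
We expect the exponent $1/2$ to be optimal, but have not proved this.

\begin{myconj}
For every $g\ge0$, there is a constant $c_g>0$ such that
$\la_1(\M_{g,n})\ge c_gn^{-1/2}$ for all $n\ge4$.
\end{myconj}

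\subsection{The genus 0 case}
\label{g0_subs}

For a smooth function $u\colon\bP^1\to\R$, let
$$\Dir(u)=\int_{\bP^1}2\I\,\partial u\wedge\db u=\int_{\bP^1}|\nabla u|^2$$
be its conformally invariant Dirichlet integral.
We denote by $j_0=2.4048\ldots$ the first positive zero of the Bessel function~$J_0$.

\begin{mythm}\label{g0_thm}
Let $n\ge4$ and let $f_n\colon\M_{0,n}\to\bP^1$ be the cross-ratio of the first four marked points.
Then $\E(u\circ f_n)=\ep_n\Dir(u)$ for every smooth $u\colon\bP^1\to\R$, where
\begin{equation}\label{g0_e}
\ep_n=\frac1{V_{0,n}}\sum_{m=0}^{n-4}\binom{n-4}{m}V_{0,m+3}V_{0,n-m-1}\,.
\end{equation}
Furthermore,
$$\la_1(\M_{0,n})\le8\pi\ep_n=\big(1+o(1)\big)\,j_0\sqrt{\frac{2}{\pi n}}\,.$$
\end{mythm}

The values of $2\pi^2\ep_n$ for $n=4,5,6,7$ are $1$, $4/5$, $42/61$, and $848/1379$.
For $n=4$, the bound is Hersch's inequality~\cite{He} for a sphere of area~$2\pi^2$.

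Weil--Petersson random spheres with many cusps have the same scaling limit as
random planar maps~\cite{BC}. The discrete counterpart of the heat flow on $\M_{0,n}$ is
the edge-flip chain on maps of size~$n$.
The lower bounds of \cite{Bu} and~\cite{CS} for its mixing time are of order $n^{5/4}$,
i.e.~$n^{1/4}$ flips per edge, whereas Theorem~\ref{g0_thm} gives
the time scale $n^{1/2}$ in the continuous model.
This is only an analogy, and we make no claim about the discrete chain.

\subsection{The genus 1 case}
\label{g1_subs}

In genus~1, the conformal class of the torus obtained by filling in the cusps is a slowly varying observable.

\begin{mythm}\label{g1_thm}
Let $f_n\colon\M_{1,n}\to\bP^1$ be the $j$-invariant of the underlying curve.
Then $\E(u\circ f_n)=\ep_n\Dir(u)$ for every smooth $u\colon\bP^1\to\R$,
with $\ep_n$ independent of~$u$, and
$$\la_1^{\sym}(\M_{1,n})\le8\pi\ep_n=\big(1+o(1)\big)\,\frac{24\,j_0}{\pi}\sqrt{\frac{2}{\pi n}}\,.$$
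\end{mythm}

\section{Main Theorem}
\label{main_sec}

Let $\bM_{g,n}$ be the stack of stable curves.
We denote every morphism forgetting the last few marked points by~$\pi$.
Let $\psi_i$ be the cotangent line classes and $\ka_i=\pi_*\psi_{n+1}^{i+1}$
the kappa classes of~\cite{AC}.
The class $\ka_1$ is ample and the classes $\psi_i$ are nef~\cite{Co}.
A monomial in the $\ka_i$ is the push-forward of a product of nef divisors
from a fiber power of the universal curve. Its integral is therefore nonnegative.
We write $[x^m]P$ for the coefficient of $x^m$ in a power series~$P$.

\subsection{The inverse of a Bessel function}
\label{Bessel_subs}

Define
$$X(y)=\sum_{m=1}^{\infty}\frac{(-1)^{m-1}y^m}{m!\,(m-1)!}=\sqrt y\,J_1(2\sqrt y),\qquad
\phi(y)=\frac{y}{X(y)}\,,\qquad y_c=\frac{j_0^2}4\,,\qquad x_c=X(y_c).$$
Thus, $X'(y)=J_0(2\sqrt y)$ and $yX''=-X$.
If $j_{\nu,1}<j_{\nu,2}<\ldots$ are the positive zeros of $J_{\nu}$,
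the product formulas for Bessel functions give
\begin{equation}\label{prod_e}
X'(y)=\prod_{r=1}^{\infty}\bigg(1-\frac{4y}{j_{0,r}^2}\bigg),\qquad
\phi(y)=\prod_{r=1}^{\infty}\bigg(1-\frac{4y}{j_{1,r}^2}\bigg)^{-1}.
\end{equation}
Let $y(x)\in x\Q[[x]]$ be the compositional inverse of~$X$.
A \emph{$\Delta$-domain} is a disk $|x|<R$, with $R>x_c$, with
a sector $|\arg(x-x_c)|\le\theta<\pi/2$ removed.

\begin{lmm}\label{y_lmm}
The function $y(x)$ extends holomorphically to a $\Delta$-domain. In this domain,
$$y_c-y(x)=\frac{j_0}{\sqrt2}\,\zeta^{1/2}+O(\zeta)\quad\hbox{as}~~x\to x_c,
\qquad\hbox{where}\quad\zeta=1-\frac{x}{x_c}\,.$$
\end{lmm}

\begin{proof}
We have $y=x\phi(y)$. By~\eqref{prod_e}, all coefficients of $\phi$ are positive,
and its radius of convergence $j_{1,1}^2/4$ exceeds~$y_c$.
The equation $X'(y_c)=0$ is equivalent to $y_c\phi'(y_c)=\phi(y_c)$.
Under these conditions, \cite[Theorem~VI.6]{FS} gives the extension, with
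$$y_c-y(x)=\big(2\phi(y_c)/\phi''(y_c)\big)^{1/2}\zeta^{1/2}+O(\zeta).$$
At $y_c$, the identity $yX''=-X$ reads $\phi/\phi''=y_c$, and $\sqrt{2y_c}=j_0/\sqrt2$.
\end{proof}

\subsection{The energy formula}
\label{formula_subs}

Fix $g,\ell\ge0$ such that
$$\chi\equiv2g-2+\ell\ge1\qquad\hbox{and}\qquad D\equiv3g-3+\ell\ge1.$$
Let $f$ be a non-constant rational function on $\bM_{g,\ell}$ and
$F$ the class of its divisor of poles on this stack. For $n\ge\ell$, define
\begin{equation}\label{ep_e}
f_n=f\circ\pi\colon\bM_{g,n}\dashrightarrow\bP^1,\qquad
\ep_n(f)=\frac{d}{2\pi^2}\cdot
\frac{\int_{\bM_{g,n}}\ka_1^{d-1}\,\pi^*F}{\int_{\bM_{g,n}}\ka_1^d}\,.
\end{equation}
Let $\Theta_e\in H^{2e}(\bM_{g,\ell};\Q)$ be the part of $\exp\big(\sum_{i\ge1}\ka_i/i\big)$
of degree~$2e$. Since $\ka_1$ is ample and all kappa monomials have nonnegative integrals,
$\int\Theta_D>0$.

\begin{thmlet}\label{main_thm}
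Let $f$ be as above.
\begin{enumerate}
\item[(1)] For every $n\ge\ell$ and every smooth $u\colon\bP^1\to\R$,
the function $u\circ f_n$ lies in $\cH$ and
$$\E(u\circ f_n)=\ep_n(f)\,\Dir(u).$$
\item[(2)] With $a=\chi+D$,
$$\lim_{n\to\infty}\sqrt n\,\ep_n(f)=\frac{j_0}{2\sqrt2\,\pi^2}\cdot
\frac{\Gamma\big(\frac a2\big)}{\Gamma\big(\frac{a-1}2\big)}\cdot
\frac{\int_{\bM_{g,\ell}}F\,\Theta_{D-1}}{\int_{\bM_{g,\ell}}\Theta_D}\,.$$
\item[(3)] There is an absolute constant $C$ such that, for every $g\ge2$,
some non-constant rational function $f$ on $\bM_{g,0}$ satisfies
$\ep_n(f)\le Cg^{3/2}n^{-1/2}$ for all $n\ge1$.
\end{enumerate}
\end{thmlet}

The first statement is proved in Section~\ref{energy_sec} and the other two in Section~\ref{mainpf_sec}.
The theorem gives no information on the distribution of $f_n$ with respect to the Weil--Petersson measure.
The arguments of Section~\ref{spec_sec} use only that this distribution has no atoms and
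inherits the symmetries of~$f$.

\section{Energies as Intersection Numbers}
\label{energy_sec}

We use one property of the Weil--Petersson metric at the boundary:
\begin{quote}
(W) The line bundle on $\bM_{g,n}$ with first Chern class $\ka_1$ has a continuous hermitian metric
which is smooth over $\M_{g,n}$ and has Chern form $\om/2\pi^2$ there.
\end{quote}
This is due to Wolpert \cite{Wo1}, \cite{Wo2}. For the pointed case, see \cite{Wo3}
and~\cite{FM}; for the normalization, see~\cite{Mi1}.

Suppose $Y$ is a smooth projective variety and $p\colon Y\to\bM_{g,n}$ is surjective and generically finite.
By~(W), $p^*\om$ extends to a closed positive current on $Y$ with continuous local potentials.
Its powers are defined by~\cite{BT}. They represent the powers of $2\pi^2p^*\ka_1$
and put no mass on proper analytic subsets. It follows that
\begin{equation}\label{mass_e}
V_{g,n}=\frac{(2\pi^2)^d}{d!}\int_{\bM_{g,n}}\ka_1^d\,,\qquad
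\int_{Y^{\circ}}\alpha\wedge p^*\om^{d-1}=(2\pi^2)^{d-1}\int_Y[\alpha]\,p^*\ka_1^{d-1}
\end{equation}
for every smooth closed $(1,1)$-form $\alpha$ on $Y$ and every dense Zariski open
$Y^{\circ}\subset p^{-1}(\M_{g,n})$.
We also use the identity
\begin{equation}\label{grad_e}
|\nabla\varphi|^2\,\frac{\om^d}{d!}=2\I\,\partial\varphi\wedge\db\varphi\wedge\frac{\om^{d-1}}{(d-1)!}\,,
\end{equation}
which holds for real functions on any K\"ahler manifold.

\begin{lmm}\label{cutoff_lmm}
Let $\varphi$ be a bounded smooth function on a dense Zariski open subset $U\subset\M_{g,n}$.
If $\E(\varphi)<\infty$, then $\varphi\in\cH$.
\end{lmm}

\begin{proof}
Embed the coarse space of $\bM_{g,n}$ in a projective space.
Choose a homogeneous polynomial $\sigma$ that vanishes on the complement of $U$, but not identically.
After shrinking~$U$, we can assume that $U=\{\sigma\neq0\}$.
Let $\rho=\log\|\sigma\|^2$, with the Fubini--Study norm.
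The sets $\{\rho\ge-R\}$ are compact subsets of~$U$.
On~$U$, we have $\I\partial\db\rho=-\eta$, where $\eta\ge0$ is a smooth closed form on~$\bM_{g,n}$.

Fix a smooth $\beta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.
Let $\beta_R=\beta(\rho/R)$ and $B(t)=\int_{-\infty}^t\beta'(s)^2\mathrm ds$.
The form $B(\rho/R)\,\I\db\rho\wedge\om^{d-1}$ has compact support in~$U$.
Stokes' Theorem applied to it gives
$$\int_U\I\,\partial\beta_R\wedge\db\beta_R\wedge\om^{d-1}
=\frac1R\int_UB(\rho/R)\,\eta\wedge\om^{d-1}\le\frac{B(0)}R\int_U\eta\wedge\om^{d-1}\,.$$
The last integral is finite by~\eqref{mass_e}. Thus, $\E(\beta_R)\to0$ as $R\to\infty$.
Since $\varphi$ is bounded and
$$\nabla(\varphi-\beta_R\varphi)=(1-\beta_R)\nabla\varphi-\varphi\nabla\beta_R\,,$$
the compactly supported functions $\beta_R\varphi$ converge to $\varphi$ in the norm of~$\cH$.
\end{proof}

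\begin{proof}[Proof of Theorem~\ref{main_thm}(1)]
Take a finite cover of $\bM_{g,n}$ by a projective variety.
Resolving its singularities and the indeterminacy of $f_n$, we obtain $p\colon Y\to\bM_{g,n}$ as above
such that $\tilde f=f_n\circ p$ is a morphism.
The form $\alpha=\tilde f^*(2\I\,\partial u\wedge\db u)$ is smooth and closed,
and its class is $\Dir(u)\,\tilde f^*[\infty]$.
Since $\pi$ is flat, the divisor of poles of $f_n$ has class $\pi^*F$.
Thus, $p_*\tilde f^*[\infty]=(\deg p)\,\pi^*F$.
By \eqref{grad_e}, \eqref{mass_e}, and the projection formula,
$$V_{g,n}\,\E(u\circ f_n)=\Dir(u)\,\frac{(2\pi^2)^{d-1}}{(d-1)!}\int_{\bM_{g,n}}\ka_1^{d-1}\,\pi^*F.$$
This is the claimed identity. By Lemma~\ref{cutoff_lmm}, $u\circ f_n\in\cH$.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}
\label{mainpf_sec}

\subsection{Summing over the forgotten points}
\label{sum_subs}

For $\chi=2g-2+\ell\ge1$, define
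$$K(x)=\sum_{m=0}^{\infty}\frac{x^m}{m!}\,\pi_*\big(e^{\ka_1}\big)\in H^*(\bM_{g,\ell};\Q)[[x]],$$
where the $m$-th term is pushed forward from $\bM_{g,\ell+m}$. By the projection formula,
\begin{equation}\label{epK_e}
2\pi^2\ep_n(f)=\frac{[x^{n-\ell}]\int F\,K(x)}{[x^{n-\ell}]\int K(x)}\,,
\end{equation}
with both integrals over $\bM_{g,\ell}$. Define $G$, $S$, and $s_1,s_2,\ldots$ by
\begin{equation}\label{S_e}
G(z,y)=\sum_{i=0}^{\infty}X^{(i+1)}(y)z^i,\qquad
S(z,y)=\sum_{i=1}^{\infty}s_i(y)z^i=-\log\frac{G(z,y)}{X'(y)}\,.
\end{equation}
The next statement is the change of variables of \cite{IZ} and~\cite{MZ},
carried out for cohomology classes instead of numbers.

\begin{prp}\label{K_prp}
With $y=y(x)$,
$$K(x)=X'(y)^{-\chi}\exp\bigg(\sum_{i=1}^{\infty}s_i(y)\ka_i\bigg).$$
\end{prp}

\begin{proof}
For $t(z)=\sum_{i\ge0}t_iz^i$, let
$$\cK(t)=\sum_{m=0}^{\infty}\frac1{m!}\,\pi_*\big(t(\psi_{\ell+1})\cdots t(\psi_{\ell+m})\big).$$
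For dimension reasons, this is a power series in $t_0$ and $t_1$ whose coefficients
are polynomials in $t_2,t_3,\ldots$
The relation between the kappa and psi classes (\cite{AC}, \cite{KMZ}, \cite{MZ}) states that
\begin{equation}\label{kapsi_e}
\exp\bigg(\sum_{i\ge1}b_i\ka_i\bigg)=\cK\Big(z-z\exp\Big(-\sum_{i\ge1}b_iz^i\Big)\Big)
\end{equation}
for all $b_1,b_2,\ldots$ and any number of marked points.
Applying it to $e^{\ka_1}$ on each $\bM_{g,\ell+m}$, we obtain $K(x)=\cK(x+z-ze^{-z})$.

Let $\pi\colon\bM_{g,\ell+m+1}\to\bM_{g,\ell+m}$, and let $\psi^{\mathbf b}$ be a monomial in
$\psi_{\ell+1},\ldots,\psi_{\ell+m}$. The string and dilaton relations are
$$\pi_*\psi^{\mathbf b}=\sum_{b_i>0}\psi^{\mathbf b-\mathbf e_i},\qquad
\pi_*\big(\psi^{\mathbf b}\psi_{\ell+m+1}\big)=(\chi+m)\psi^{\mathbf b}.$$
The first gives $\partial\cK/\partial t_0=\sum_{i\ge0}t_{i+1}\partial\cK/\partial t_i$.
Thus, $\cK$ is constant along the formal path
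$$t_0(v)=x-X(v),\qquad t_1(v)=1-X'(v),\qquad t_i(v)=-X^{(i)}(v)\quad\hbox{for}~i\ge2,$$
which satisfies $\mathrm dt_i/\mathrm dv=t_{i+1}-\de_{i,0}$.
At $v=0$, this path is at $x+z-ze^{-z}$. At $v=y(x)$, we have $t_0=0$.

By the dilaton relation, summing over all insertions of $t_1\psi$ multiplies a term with $m$ other
insertions by $(1-t_1)^{-\chi-m}=X'(y)^{-\chi-m}$. Therefore,
$$K(x)=X'(y)^{-\chi}\,\cK\bigg(-\sum_{i\ge2}\frac{X^{(i)}(y)}{X'(y)}z^i\bigg)
=X'(y)^{-\chi}\,\cK\big(z-ze^{-S(z,y)}\big).$$
The claim now follows from~\eqref{kapsi_e}.
\end{proof}

\begin{lmm}\label{s_lmm}
The functions $s_i$ have the following properties.
\begin{enumerate}
\item[(1)] The Taylor coefficients of every $s_i$ at $y=0$ are nonnegative,
and $[y^m]s_1\ge y_c^{-m-1}$ for all $m\ge0$.
\item[(2)] There are constants $C,\rho>0$ and a holomorphic function
$z_0(y)=(y_c-y)+O\big((y_c-y)^2\big)$, real for real~$y$, such that
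$$\bigg|s_i(y)-\frac1{i\,z_0(y)^i}\bigg|\le C\rho^{-i}
\qquad\hbox{for all}~~i\ge1~~\hbox{and}~~0<|y-y_c|\le\rho.$$
\end{enumerate}
\end{lmm}

\begin{proof}
(1) We have $G(z,0)=e^{-z}$, $\partial_yG=(G-X')/z$, and $s_1=-X''/X'$. Thus,
$$S(z,0)=z,\qquad\partial_yS=\frac{e^S-1}{z}-s_1\,.$$
So $s_i'=[z^{i+1}]e^S$ is a polynomial in $s_1,\ldots,s_{i+1}$ with nonnegative coefficients.
The first claim follows by induction on the power of~$y$.
By~\eqref{prod_e}, $s_1=\sum_r(j_{0,r}^2/4-y)^{-1}$. The term $r=1$ gives the second claim.

(2) Since $|X^{(i+1)}(y)|\le e^{|y|}/i!$, the function $G$ is entire.
It vanishes at $(0,y_c)$, where both of its partial derivatives equal $X''(y_c)\neq0$.
Thus, $G=(z_0(y)-z)U(z,y)$ near this point, with $z_0$ as stated and with $U$ holomorphic
and nowhere zero on a closed bidisk of some radius~$\rho$. Since $X'(y)=G(0,y)$,
$$S(z,y)=-\log\bigg(1-\frac{z}{z_0(y)}\bigg)-\log\frac{U(z,y)}{U(0,y)}\,.$$
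Cauchy's estimate for the last term gives the claim.
\end{proof}

\subsection{Asymptotics in fixed genus}
\label{fixed_subs}

We now prove Theorem~\ref{main_thm}(2). Let $K_e(x)$ be the part of $K(x)$ of degree~$2e$.
By Proposition~\ref{K_prp} and~\eqref{S_e}, it is a polynomial in $1/X'(y(x))=y'(x)$
whose coefficients are entire functions of~$y(x)$.
It is thus holomorphic in the $\Delta$-domain of Lemma~\ref{y_lmm}.
By Lemma~\ref{s_lmm}(2),
$$K_e(x)=\big(-X''(y_c)\big)^{-\chi}(y_c-y)^{-\chi-e}\big(\Theta_e+O(y_c-y)\big)
\qquad\hbox{as}~~x\to x_c.$$
Along with Lemma~\ref{y_lmm}, this gives
$$\int K(x)=A\,\zeta^{-\frac a2}\bigg(\int\Theta_D+O(\zeta^{1/2})\bigg),\qquad
\int F\,K(x)=A\,\frac{j_0}{\sqrt2}\,\zeta^{-\frac{a-1}2}\bigg(\int F\,\Theta_{D-1}+O(\zeta^{1/2})\bigg)$$
with the same constant $A>0$. Note that $a\ge2$.
By \cite[Theorems~VI.1,\,VI.3]{FS}, if a function $P$ is holomorphic in a $\Delta$-domain
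and $P=\zeta^{-b}(c+o(1))$ as $x\to x_c$, with $b>0$, then
$$[x^m]P=x_c^{-m}m^{b-1}\big(c/\Gamma(b)+o(1)\big).$$
Applying this to the numerator and the denominator of~\eqref{epK_e}, we obtain Theorem~\ref{main_thm}(2).

\subsection{A bound uniform in the genus}
\label{unif_subs}

We next prove Theorem~\ref{main_thm}(3).
In this section, $g\ge2$ and $\ell=0$, and all constants are independent of $g$ and~$n$. Let
$$R_{g,n}=\frac{[x^n]\int\ka_1K(x)}{[x^n]\int K(x)}\,,$$
where $\ka_1$ is the class on $\bM_{g,0}$.

\begin{prp}\label{R_prp}
There is a constant $C$ such that $R_{g,n}\le Cg^{3/2}n^{-1/2}$ for all $g\ge2$ and $n\ge1$.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{main_thm}(3)]
Let $\la$ and $\de$ be the Hodge class and the total boundary class on $\bM_{g,0}$.
The degree~$g$ theta series of the Leech lattice and of $E_8^{\oplus3}$ are Siegel modular forms
of weight~12 for $\mathrm{Sp}_{2g}(\mathbb Z)$; see~\cite{Fr}.
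They define sections of the twelfth power of the Hodge line bundle over $\bM_{g,0}$.
On the locus of chains of $g$ elliptic curves, each restricts to the product of $g$
degree~1 theta series of the same lattice.
The two degree~1 series have constant term~1 and are different, as the Leech lattice has no roots.
So the ratio $f$ of the two sections is non-constant, and $12\la-F$ is effective.

The class $\ka_1-\la=11\la-\de$ is nef by~\cite{CH}.
Thus, $\pi^*(12\ka_1-F)$ is the sum of a nef class and an effective class,
and it pairs nonnegatively with the class $\ka_1^{d-1}$ of $\bM_{g,n}$.
By~\eqref{epK_e}, $2\pi^2\ep_n(f)\le12R_{g,n}$. The claim follows from Proposition~\ref{R_prp}.
\end{proof}

To prove Proposition~\ref{R_prp}, we write $R_{g,n}$ as a ratio of two sums with nonnegative terms.
Define $h_m,\tilde h_m\in\R$ by
\begin{align*}
H(y)&\equiv X'(y)^{1-\chi}\int\exp\Big(\sum s_i(y)\ka_i\Big)=\sum_{m\ge0}h_m\,(y/y_c)^m\,,\\
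\widetilde H(y)&\equiv X'(y)^{1-\chi}\int\ka_1\exp\Big(\sum s_i(y)\ka_i\Big)=\sum_{m\ge0}\tilde h_m\,(y/y_c)^m\,.
\end{align*}
Both series converge for $|y|<y_c$.
The two integrals are polynomials in the $s_i$ with nonnegative coefficients.
They are homogeneous of degrees $D$ and $D-1$ if $\deg s_i=i$,
and the second is the derivative of the first with respect to~$s_1$.
By~\eqref{prod_e} and Lemma~\ref{s_lmm}(1), the series $H$, $\widetilde H$, and $DH-s_1\widetilde H$
thus have nonnegative coefficients. Since $[y^m]s_1\ge y_c^{-m-1}$, it follows that
\begin{equation}\label{hcomp_e}
\tilde h_0+\tilde h_1+\ldots+\tilde h_m\le y_cD\,h_m\qquad\hbox{for all}~~m\ge0.
\end{equation}

Let $\xi_0,\ldots,\xi_n$ be independent random variables with
probability generating function $v\mapsto\phi(y_cv)/\phi(y_c)$, and let
$$w(m)=\mathrm{Prob}\big(\xi_0+\ldots+\xi_n=n-m\big).$$
By Proposition~\ref{K_prp}, $\int K(x)=H(y(x))y'(x)$.
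The substitution $x=X(y)$ in the residue gives
$[x^n]\int K(x)=[y^n]H(y)\phi(y)^{n+1}$, and similarly for~$\widetilde H$. Thus,
\begin{equation}\label{Rw_e}
R_{g,n}=\frac{\sum_m\tilde h_m\,w(m)}{\sum_mh_m\,w(m)}
\le y_cD\,\frac{\sum_m\tilde h_m\,w(m)}{\sum_m\tilde h_m\sum_{m'\ge m}w(m')}\,,
\end{equation}
where the inequality follows from~\eqref{hcomp_e}.

\begin{lmm}\label{w_lmm}
The sequence $w(0),\ldots,w(n)$ is positive and log-concave. There are constants $c,C>0$ such that
$$w(m)\le\frac{C}{\sqrt n}\,e^{-cm^2/n}\quad\hbox{for}~~m\ge0,\qquad
w(m)\ge\frac{c}{\sqrt n}\,e^{-Cm^2/n}\quad\hbox{for}~~0\le m\le n/2.$$
\end{lmm}

\begin{proof}
By~\eqref{prod_e}, each $\xi_i$ is a sum of independent geometric random variables.
Log-concavity is preserved by convolutions and limits, which gives the first claim.

The variable $\xi_i$ has mean $y_c\phi'(y_c)/\phi(y_c)=1$, has exponential moments,
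and takes every nonnegative integer value with positive probability.
For $0\le m\le n/2$, tilt its law exponentially so that the mean becomes
$\mu=(n-m)/(n+1)\in[1/4,1]$.
The local limit theorem holds uniformly over this compact family of laws.
Thus, $w(m)$ is within constant factors of $n^{-1/2}e^{-(n+1)\Lambda(\mu)}$,
where $\Lambda$ is the Cram\'er rate function.
On $[1/4,1]$, $\Lambda(\mu)$ is within constant factors of $(1-\mu)^2$.
This gives both bounds for $m\le n/2$.
For $n/2<m\le n$, Chernoff's inequality gives $w(m)\le e^{-c'n}$, which suffices.
For $m>n$, $w(m)=0$.
\end{proof}

\begin{lmm}\label{doubling_lmm}
Let $Z(\tau)=\sum_m\tilde h_me^{-\tau m}$. There are constants $\tau_0,B>0$ such that
$$0<Z(\tau/2)\le e^{Bg}Z(\tau)\qquad\hbox{for all}~~0<\tau\le\tau_0.$$
\end{lmm}

\begin{proof}
We have $Z(\tau)=\widetilde H(y)$ with $y=y_ce^{-\tau}$.
For small~$\tau$, both $X'(y)$ and $z_0(y)$ are within constant factors of~$\tau$.
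By Lemma~\ref{s_lmm}(2), if $\tau_0$ is small enough, then
$$\frac12\le i\,z_0(y)^is_i(y)\le\frac32\qquad\hbox{for all}~~i\ge1~~\hbox{and}~~0<\tau\le\tau_0.$$
So there is a constant $C$ such that halving $\tau$ multiplies $1/X'(y)$ by at most $C$
and $s_i(y)$ by at most~$C^i$.
Each monomial of $\widetilde H$ is then multiplied by at most $C^{\chi-1+D-1}\le C^{5g}$.
These monomials are nonnegative, and the one containing $s_1^{D-1}$ is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{R_prp}]
By~\eqref{Rw_e}, $R_{g,n}\le y_cD$. We can thus assume that $n/g$ exceeds any prescribed constant.
Let $\tau=\sqrt{g/n}\le\tau_0$ and $\Sigma=\sum_m\tilde h_mw(m)$.

We first bound $\Sigma$ from below. With $M_1=2(B+1)\sqrt{gn}$, Lemma~\ref{doubling_lmm} gives
$$\sum_{m>M_1}\tilde h_me^{-\tau m}\le e^{-\tau M_1/2}Z(\tau/2)\le e^{-g}Z(\tau)\le\frac12Z(\tau).$$
Thus, $\sum_{m\le M_1}\tilde h_m\ge Z(\tau)/2$. We can assume that $M_1\le n/2$.
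By Lemma~\ref{w_lmm}, there is then a constant $B_1$ such that
\begin{equation}\label{Sig_e}
\Sigma\ge n^{-1/2}e^{-B_1g}Z(\tau).
\end{equation}

Next, let $c,C$ be as in Lemma~\ref{w_lmm}, $L\ge\max(1,1/c)$, and $M=\lceil L\sqrt{gn}\rceil$. Then
$$\sum_{m>M}\tilde h_mw(m)\le\frac C{\sqrt n}\,Z(\tau)\sup_{m>M}e^{\tau m-cm^2/n}
\le\frac C{\sqrt n}\,Z(\tau)\,e^{(L-cL^2)g}\,.$$
By~\eqref{Sig_e}, we can fix the constant $L$ so that this is at most $\Sigma/2$. Thus,
\begin{equation}\label{bulk_e}
\sum_{m\le M}\tilde h_mw(m)\ge\frac12\Sigma\,.
\end{equation}

Finally, we can assume that $4M\le n/2$.
By Lemma~\ref{w_lmm}, $w(4M)\ge e^{-B_2g}w(2M)$ for a constant~$B_2$.
If $m\le M$ and $0\le i\le\sqrt{n/g}$, then $m+i\le2M$, and log-concavity gives
$$\log\frac{w(m+i)}{w(m)}\ge\frac{i}{2M}\log\frac{w(4M)}{w(2M)}
\ge-\frac{B_2\,g\,i}{2M}\ge-\frac{B_2}{2L}\,.$$
Therefore, $\sum_{m'\ge m}w(m')\ge e^{-B_2/2L}\sqrt{n/g}\;w(m)$ for all $m\le M$.
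Along with \eqref{bulk_e} and~\eqref{Rw_e}, this gives
$R_{g,n}\le2y_c\,e^{B_2/2L}D\sqrt{g/n}$. Since $D=3g-3$, the claim follows.
\end{proof}

\section{Proofs of Theorems~\ref{many_thm}--\ref{g1_thm}}
\label{spec_sec}

Fix a conformal identification $\iota\colon\bP^1\to S^2\subset\R^3$ sending $0,1,\infty$
to the vertices of an equilateral triangle on the equator.
The Dirichlet integrals of the three components of $\iota$ sum to~$8\pi$.
The group $\fS_4$ acts on $\bP^1$ by permuting the arguments of the cross-ratio.
It acts through the six M\"obius transformations permuting $0,1,\infty$,
and $\iota$ turns these into the six rotations preserving the triangle.
Each subgroup $\fS_3\subset\fS_4$ maps onto this group of rotations. Thus,
\begin{equation}\label{nofix_e}
\hbox{no subgroup $\fS_3\subset\fS_4$ fixes a nonzero vector of $\R^3$.}
\end{equation}

\subsection{Labeled marked points}
\label{label_subs}

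\begin{lmm}\label{equiv_lmm}
For every $g\ge0$, there is a non-constant $\fS_4$-equivariant rational map
$f\colon\bM_{g,4}\dashrightarrow\bP^1$.
\end{lmm}

\begin{proof}
For $g=0$, we take the cross-ratio.
If $g\ge1$, no automorphism of a general curve permutes four general points nontrivially.
For $g\ge2$, this holds because the automorphism group is finite.
For $g=1$, such a map $z\mapsto\pm z+c$ would impose a nontrivial linear relation on the four points.

So $\fS_4$ acts faithfully on the function field $\mathbb K$ of $\bM_{g,4}$.
A primitive element of $\mathbb K^{\fS_3}$ over $\mathbb K^{\fS_4}$ has four distinct conjugates,
which $\fS_4$ permutes in the standard way. Their cross-ratio $f$ is equivariant.
It is non-constant by~\eqref{nofix_e}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many_thm}]
Let $f$ be as in Lemma~\ref{equiv_lmm} and $E_n=8\pi\ep_n(f)$.
By Theorem~\ref{main_thm}(2), $E_n\le C_gn^{-1/2}$ for some~$C_g$ and all $n\ge4$.
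For an ordered quadruple $I$ of distinct marked points, let $\pi_I\colon\M_{g,n}\to\M_{g,4}$
be the morphism keeping these points, and let $\Phi_I=\iota\circ f\circ\pi_I$.
By Theorem~\ref{main_thm}(1) and the $\fS_n$-invariance of the metric,
the energies of the three components of $\Phi_I$ sum to~$E_n$.

For pairwise disjoint quadruples $I_1,\ldots,I_r$, let
$$\Psi=\Phi_{I_1}\otimes\ldots\otimes\Phi_{I_r}\colon\M_{g,n}\dashrightarrow(\R^3)^{\otimes r}\,.$$
Since $|\Phi_I|=1$, the derivatives of $\Phi_I$ are orthogonal to~$\Phi_I$. Thus,
\begin{equation}\label{Psi_e}
|\Psi|^2=1,\qquad\lr{|\nabla\Psi|^2}=\sum_{i=1}^r\lr{|\nabla\Phi_{I_i}|^2}=rE_n\,.
\end{equation}
Let $W$ be the span of the components of all such~$\Psi$.
By Lemma~\ref{cutoff_lmm}, $W$ is a finite-dimensional $\fS_n$-invariant subspace of~$\cH$.

We check the two hypotheses of Lemma~\ref{rep_lmm}.
Each $\Psi$ is fixed by the permutations of the $n-4r$ points it does not involve.
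Now let $J$ be a set of $n-2r+1$ marked points.
Its complement has $2r-1$ elements, and so some $I_i$ has three elements in~$J$.
Permuting these three elements leaves the other factors of $\Psi$ unchanged.
By~\eqref{nofix_e}, the average of $\Psi$ over these six permutations is~$0$.
The average of $\Psi$ over all permutations of $J$ is then $0$ as well.
Thus, $W$ has no nonzero vector fixed by the permutations of~$J$.

Diagonalize the quadratic form $\E$ on $W$ with respect to $\lr{\varphi^2}$.
By~\eqref{Psi_e}, the smallest eigenvalue is at most~$rE_n$.
Its eigenspace $W_0$ is a nonzero subrepresentation of~$W$, and so $\dim W_0\ge N$ by Lemma~\ref{rep_lmm}.
Since $W_0$ has no nonzero invariant vector, it is orthogonal to the constants for both quadratic forms.
Using $\R\oplus W_0$ in~\eqref{minmax_e}, we obtain $\la_N(\M_{g,n})\le rE_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{g0_thm}]
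We apply Theorem~\ref{main_thm} to the cross-ratio on $\bM_{0,4}$.
The class $\pi^*F$ is the sum of the boundary divisors separating the marked points $1,2$ from $3,4$.
For each~$m$, there are $\binom{n-4}m$ of them with $m$ further points on the side of $1,2$.
Each of these is isomorphic to $\bM_{0,m+3}\times\bM_{0,n-m-1}$,
and $\ka_1$ restricts to the sum of the classes $\ka_1$ of the two factors~\cite{AC}.
Along with~\eqref{mass_e}, this gives~\eqref{g0_e}.

By~\eqref{nofix_e}, the three components of $\iota\circ f_n$ have average~$0$.
Their squares sum to~$1$ and their energies sum to $8\pi\ep_n$. Thus, $\la_1\le8\pi\ep_n$.
The asymptotic formula is Theorem~\ref{main_thm}(2) with $a=3$ and $\int F=\int\Theta_1=1$.
\end{proof}

\subsection{Unlabeled marked points}
\label{unlabel_subs}

If $g\ge2$, let $f$ be as in Theorem~\ref{main_thm}(3).
If $g=1$, let $f$ be the $j$-invariant on $\bM_{1,1}$.
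In both cases, $f_n$ is $\fS_n$-invariant.
By Theorem~\ref{main_thm}(2) for $g=1$ and Theorem~\ref{main_thm}(3) for $g\ge2$,
\begin{equation}\label{epunif_e}
\ep_n(f)\le Cg^{3/2}n^{-1/2}
\end{equation}
with an absolute constant~$C$.
Let $\nu$ be the push-forward of the Weil--Petersson probability measure by $\iota\circ f_n$.
It has no atoms, since the fibers of $f_n$ are proper subvarieties.

\begin{proof}[Proof of Theorem~\ref{unif_thm}]
We use \cite[Theorem~1.1]{GNY} for $S^2$ with the chordal distance.
It provides an absolute constant $c>0$ with the following property.
For every non-atomic probability measure $\nu$ and every~$k$, there are annuli
$$A_i=\big\{q\in S^2\colon r_i\le|q-q_i|<R_i\big\},\qquad i=0,1,\ldots,k,$$
such that $\nu(A_i)\ge c/(k+1)$ and the annuli $2A_i=\{r_i/2\le|q-q_i|<2R_i\}$ are pairwise disjoint.

Fix a smooth $\gamma\colon\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Let
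$$u_i(q)=\gamma\big(|q-q_i|^2/R_i^2\big)\Big(1-\gamma\big(4|q-q_i|^2/r_i^2\big)\Big),$$
with the second factor omitted if $r_i=0$.
This function equals $1$ on $A_i$ and is supported in~$2A_i$.
The gradient of the first factor is $O(1/R_i)$ and is supported in a set of area $O(R_i^2)$.
The same holds for the second factor with~$r_i$.
So $\Dir(u_i)\le C'$ for an absolute constant~$C'$.

The $k+1$ functions $\varphi_i=u_i\circ\iota\circ f_n$ are $\fS_n$-invariant and have disjoint supports.
By Theorem~\ref{main_thm}(1), they lie in $\cH$ and satisfy
$$\E(\varphi_i)\le C'\ep_n(f),\qquad\lr{\varphi_i^2}\ge\nu(A_i)\ge\frac c{k+1}\,.$$
Thus, $\la_k^{\sym}\le(C'/c)(k+1)\ep_n(f)$, and the claim follows from~\eqref{epunif_e}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{g1_thm}]
By Hersch's lemma~\cite{He}, some conformal automorphism $T$ of $S^2$ takes
the non-atomic measure $\nu$ to a measure with center of mass~$0$.
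The components of $T\circ\iota\circ f_n$ are $\fS_n$-invariant and have average~$0$.
Their squares sum to~$1$. By Theorem~\ref{main_thm}(1) and the conformal invariance of~$\Dir$,
their energies sum to $8\pi\ep_n$. Thus, $\la_1^{\sym}\le8\pi\ep_n$.
The asymptotic formula is Theorem~\ref{main_thm}(2) with $a=2$, $\int F=1/2$, and $\int\Theta_1=1/24$.
\end{proof}

\appendix

\section{A Lemma on Representations}

For $J\subset\{1,\ldots,n\}$, let $\fS_J\subset\fS_n$ be the group of permutations of~$J$.

\begin{lmm}\label{rep_lmm}
Suppose $r\ge1$ and $n\ge12r$. Let $W$ be a finite-dimensional real representation of $\fS_n$ such that
\begin{enumerate}
\item[(1)] $W$ is spanned by vectors each of which is fixed by some $\fS_J$ with $|J|=n-4r$;
\item[(2)] no nonzero vector of $W$ is fixed by a subgroup $\fS_J$ with $|J|=n-2r+1$.
\end{enumerate}
Then every nonzero subrepresentation of $W$ has dimension at least $\binom{n-4r}{2r}$.
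\end{lmm}

\begin{proof}
Let $V_{\mu}$ be an irreducible constituent of~$W$, indexed by a partition $\mu$ of~$n$.
By Young's rule, $V_{\mu}$ has a nonzero vector fixed by $\fS_J$ if and only if $\mu_1\ge|J|$.
Since $V_{\mu}$ is both a quotient and a subrepresentation of~$W$,
the number $b=n-\mu_1$ satisfies $2r\le b\le4r$. In particular, $b\le\mu_1$.

Place $1,\ldots,b$ in the first $b$ boxes of the first row of~$\mu$.
Choose any $b$ of the other $n-b$ numbers and place them below the first row,
in the order given by a fixed standard tableau of that shape.
Fill the rest of the first row in increasing order.
The lower rows have length at most~$b$, and so each choice gives a different standard tableau of shape~$\mu$.
Since $2r\le b\le4r\le(n-4r)/2$,
$$\dim V_{\mu}\ge\binom{n-b}b\ge\binom{n-4r}b\ge\binom{n-4r}{2r}.\qedhere$$
\end{proof}

\end{document}
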